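\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bfh}{{\boldsymbol{h}}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}[1]{\mu_{\langle #1\rangle}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Intrinsic and geodesic distances]
{A short proof that intrinsic and geodesic distances agree
on fractals with three boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hino proved that, on a finitely ramified space, the geodesic distance
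determined by an $\R^N$-valued function of finite energy is at most the
corresponding intrinsic distance, and that the two agree for harmonic
functions on certain self-similar fractals. We give short proofs of both
theorems under fewer hypotheses. In particular, equality holds for every
regular harmonic structure on a connected post-critically finite
self-similar set with three boundary points.
\end{abstract}

\maketitle

\section{Introduction}

A strongly local Dirichlet form and a measure $\nu$ determine an intrinsic
distance: one maximizes $f(y)-f(x)$ over the continuous functions whose energy
measure $\en{f}$ is at most $\nu$. On a Riemannian manifold this recovers the
infimum of the lengths of curves. On the Sierpinski gasket, energy measures
are singular to the Hausdorff measure \cite{Ku}, and a better choice of $\nu$
is $\en{h_1}+\dots+\en{h_N}$ with $\bfh=(h_1,\dots,h_N)$ harmonic. The question
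is then whether the resulting distance $\sd_\bfh$ equals the geodesic distance
$\rho_\bfh$, in which curves are measured by the Euclidean length of their
images under $\bfh$.

For the standard gasket, the positive answer goes back to Kigami \cite{Ki08}
and Kajino \cite{Ka}, and relies on heat kernel analysis; see also \cite{KZ}.
Hino \cite{Hi} gave an analytic proof for a class of fractals, in two parts.
\begin{itemize}
\item The inequality $\rho_\bfh\le\sd_\bfh$ holds on finitely ramified spaces.
His proof extends discrete distance functions harmonically, compares energies
cell by cell, and passes to a limit. It also constructs shortest paths.
\item The inequality $\sd_\bfh\le\rho_\bfh$ holds on self-similar sets with
three boundary points that satisfy three further conditions. Here he uses the
asymptotics of powers of the harmonic extension matrices to get an almost
sharp estimate near suitable vertices, and then exhausts a shortest path by
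such pieces through an iteration over scales.
\end{itemize}
We know of no other proof in this generality. The first inequality is related
to the theorems that intrinsic metrics are length metrics \cite{St,HKT}, but
those concern metrics that induce the given topology, whereas $\sd_\bfh$ may
vanish between distinct points.

We reprove both parts without matrix asymptotics, iteration over scales, or
shortest paths. For the first, we flatten a discrete distance function near
the vertices. It then becomes locally a $1$-Lipschitz function of $\bfh$, and
can be used directly in the definition of $\sd_\bfh$. For the second, we
magnify a curve $\gamma$ at a time when $f\circ\gamma$ and $\bfh\circ\gamma$
are differentiable. In a small cell crossed by the curve, $\bfh$ is then almost
a single harmonic function $u$. Two of the three boundary points of the cell
lie on the curve, where we know $f$ and $u$, and truncating $f$ takes care of
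the third. Dirichlet's principle then gives
$|(f\circ\gamma)'|\le|(\bfh\circ\gamma)'|$.

Several ideas are taken from \cite{Hi}: the use of discrete distances
(Proposition~3.10 there), a preliminary estimate with a non-sharp constant
obtained by finite-dimensionality (Lemma~4.3), and the application of
Dirichlet's principle to the maximum of $f$ and a harmonic function
(Lemma~4.6). No result of that paper is assumed. We also use McShane's
extension formula \cite{Mc} and, as in \cite{St}, the local nature of the
constraint on $f$. Our compactness argument is in the spirit of Aizenman and
Burchard \cite{AB}, who obtain equicontinuous parametrizations from bounds on
numbers of crossings.

Section~2 contains the definitions and the two theorems. Their proofs occupy
Sections~3 and~4.

\section{Framework and results}

Let $(K,d_K)$ be a compact metric space carrying a finite Borel measure $\mu$
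of full support, and let $(\cE,\cF)$ be a strongly local regular Dirichlet form
on $L^2(K,\mu)$. Put $\cE(f)=\cE(f,f)$ and $\cC=\cF\cap C(K)$. The energy
measure of $f\in\cC$ is given by
\begin{equation}\label{eq:em}
 \int_K\varphi\,d\en{f}=2\cE(f,f\varphi)-\cE(f^2,\varphi),\qquad\varphi\in\cC.
\end{equation}
Fix $\bfh=(h_1,\dots,h_N)\in\cC^N$ and set $\en{\bfh}=\sum_j\en{h_j}$. Call
$f\in\cC$ \emph{$\bfh$-admissible} if $\en{f}\le\en{\bfh}$. A \emph{curve} is a
continuous map $\gamma$ from a compact interval to $K$, and $\ell_\bfh(\gamma)$
is the Euclidean length of $\bfh\circ\gamma$. The intrinsic and geodesic
distances are
\begin{align*}
 \sd_\bfh(x,y)&=\sup\{f(y)-f(x)\mid f\text{ is $\bfh$-admissible}\},\\
 \rho_\bfh(x,y)&=\inf\{\ell_\bfh(\gamma)\mid
   \gamma\text{ is a curve from $x$ to $y$}\},
\end{align*}
with values in $[0,\infty]$. Finite ramification is expressed by the following
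condition from \cite{Hi}.
\begin{itemize}
\item[(A1)] There are nonempty finite sets
$V_0\subset V_1\subset\cdots\subset K$ such that each $K\setminus V_m$ has
finitely many connected components, whose closures we call \emph{$m$-cells}.
For each $x\in K$, the unions of the $m$-cells containing $x$, for
$m=0,1,\dots$, form a neighborhood base at $x$.
\end{itemize}

\begin{thm}\label{th:1}
Under \textup{(A1)}, $\rho_\bfh\le\sd_\bfh$ on $K\times K$.
\end{thm}

The second theorem concerns the self-similar forms of \cite{Ki}. Let
$\psi_i\colon K\to K$, $i\in S$, be continuous injections, with
$2\le\#S<\infty$, and let $\pi\colon S^\N\to K$ be a continuous surjection with
$\pi(i\omega)=\psi_i(\pi(\omega))$. For a word $w=w_1\cdots w_m$, write
$\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_m}$ and $K_w=\psi_w(K)$. Let
$\mathcal P$ consist of the sequences obtained by deleting one or more initial
letters from an element of $\pi^{-1}(\bigcup_{i\ne j}K_i\cap K_j)$. We suppose
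that $K$ is connected and \emph{post-critically finite} (p.c.f.), meaning that
$\mathcal P$ is finite. Put $V_0=\pi(\mathcal P)$ and
$V_m=\bigcup_{w\in S^m}\psi_w(V_0)$. These sets satisfy (A1)
\cite[Propositions~1.3.6 and~1.6.8]{Ki}.

Take numbers $D_{pq}=D_{qp}\ge0$ for distinct $p,q\in V_0$, and weights
$r_i\in(0,1)$. With $r_w=r_{w_1}\cdots r_{w_m}$, set
\[
 \cE^{(0)}(f)=\frac12\sum_{p\ne q}D_{pq}(f(p)-f(q))^2,\qquad
 \cE^{(m)}(f)=\sum_{w\in S^m}r_w^{-1}\cE^{(0)}(f\circ\psi_w).
\]
These data form a \emph{regular harmonic structure} if $\cE^{(0)}$ vanishes
only on constants and $\cE^{(0)}(v)$ is always the minimum of $\cE^{(1)}$ over
the extensions of $v$ from $V_0$ to $V_1$. In that case
\[
 \cE(f)=\lim_{m\to\infty}\cE^{(m)}(f),\qquad
 \cF=\{f\in C(K)\mid\cE(f)<\infty\}
\]
is a strongly local regular Dirichlet form. A function in $\cF$ is
\emph{harmonic} if it minimizes $\cE$ among the functions with the same values
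on $V_0$. We write $\cH$ for the space of these functions.

\begin{thm}\label{th:2}
Let $(\cE,\cF)$ come from a regular harmonic structure on a connected p.c.f.\
self-similar set with $\#V_0=3$. Then $\sd_\bfh=\rho_\bfh$ on $K\times K$ for
every $N\in\N$ and every $\bfh\in\cH^N$.
\end{thm}

\begin{remark}
These statements contain Theorems~2.2 and~2.3 of \cite{Hi}. The former assumes
also that $\cF\subset C(K)$ and that only constants have zero energy. The latter
assumes, besides $\#V_0=3$, the following conditions: (B2) no point of $V_0$
disconnects $K$; (B3) each point of $V_0$ is fixed by some $\psi_i$, and an
eigenvector of the corresponding harmonic extension matrix satisfies a sign
condition; (B4) these three matrices are invertible.
\end{remark}

\begin{example}
Theorem~\ref{th:2} covers the planar Sierpinski gaskets of every level, and the
hexagasket and nonagasket with three boundary points considered in \cite{Hi}.
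It also covers Hata's tree-like set (see \cite{Ki}), which has $\#V_0=3$ and
$\#S=2$ and therefore violates (B3).
\end{example}

\section{Proof of Theorem~\ref{th:1}}

We need three standard properties of energy measures; see
\cite[Section~3.2]{FOT} and, for the first part of (E2),
\cite[Theorem~4.3.8]{CF}.
\begin{itemize}
\item[(E1)] The measure $\en{f}$ is quadratic in $f$, does not change when a
constant is added to $f$, and has total mass $2\cE(f)$.
\item[(E2)] For $f,g\in\cC$, the measures $\en{f}$ and $\en{g}$ agree on
$\{f=g\}$. In particular, they have no atoms. A function that coincides near
each point with some element of $\cC$ belongs to $\cC$.
\item[(E3)] If $\bfh\in\cC^N$ and $\Phi\colon\R^N\to\R$ is $1$-Lipschitz, then
$\Phi\circ\bfh$ is $\bfh$-admissible.
\end{itemize}
The last part of (E2) follows from a partition of unity. For smooth $\Phi$,
(E3) follows from the chain rule. The general case follows by mollification,
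since $\{f\in\cF\mid\en{f}\le\en{\bfh}\}$ is closed and convex, hence weakly
closed.

Assume (A1). The $m$-cells cover $K$, and each $(m+1)$-cell lies in an
$m$-cell. The components of $K\setminus V_m$ are open, being finite in number.
So a point outside $V_m$ belongs to exactly one $m$-cell and is interior to it.
The largest diameter $\delta_m$ of an $m$-cell tends to $0$. Otherwise K\"onig's
lemma would give a nested sequence of cells, one of each level, with diameters
bounded below, and (A1) would fail at a common point of these cells.

An \emph{$n$-chain} from $x$ to $y$ is a sequence $x=x_0,\dots,x_k=y$ in $K$ in
which any two consecutive points lie in a common $n$-cell. Its length is
$\sum_i|\bfh(x_i)-\bfh(x_{i-1})|$. Let $\rho_n(x,y)\in[0,\infty]$ be the infimum
of these lengths. Theorem~\ref{th:1} is the conjunction of the next two lemmas.

\begin{lem}
For every $n$, $\rho_n(x,y)\le\sd_\bfh(x,y)$.
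\end{lem}

\begin{proof}
Let $M,\eps>0$ and $\varphi=\rho_n(x,\cdot)\wedge M$. If $z,z'$ lie in an
$n$-cell $E$, then $|\varphi(z)-\varphi(z')|\le|\bfh(z)-\bfh(z')|$. Hence
$\varphi=\Phi_E\circ\bfh$ on $E$, where
\[
 \Phi_E(\xi)=\inf_{z\in E}\{\varphi(z)+|\xi-\bfh(z)|\}
\]
is $1$-Lipschitz. In particular, $\varphi$ is continuous on $K$. Choose an open
set $O\subset\R$ of Lebesgue measure less than $\eps$ that contains the finite
set $\varphi(V_n)$, and put
\[
 \Theta(t)=\int_0^t\one_{\R\setminus O}(s)\,ds,\qquad f=\Theta\circ\varphi.
\]
Near a point of $V_n$, the function $f$ is constant. Near any other point it
equals $\Theta\circ\Phi_E\circ\bfh$ for some $E$. By (E2) and (E3), it is
$\bfh$-admissible. Thus $\sd_\bfh(x,y)\ge f(y)-f(x)\ge\varphi(y)-\eps$. Let
$\eps\to0$ and $M\to\infty$.
\end{proof}

\begin{lem}
We have $\rho_\bfh(x,y)\le\sup_n\rho_n(x,y)$.
\end{lem}

\begin{proof}
Suppose that $\sup_n\rho_n(x,y)<L<\infty$. Fix a function
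$\kappa\colon K\to[0,1)$ that is positive exactly on the countable set
$\bigcup_mV_m$ and has sum less than $1$. For each $n$, take an $n$-chain
$x_0,\dots,x_k$ from $x$ to $y$ of length less than $L$. After erasing loops,
its points are distinct. We can therefore partition $[0,1]$ into consecutive
intervals $I_0,\dots,I_k$ with $|I_i|>\kappa(x_i)$. Let $\gamma_n$ be the step
function equal to $x_i$ on $I_i$. We claim that
\begin{equation}\label{eq:equi}
 d_K(\gamma_n(s),\gamma_n(t))\le\delta_m
 \quad\text{if $n\ge m$ and }|s-t|\le\min_{V_m}\kappa.
\end{equation}
Indeed, let $s\in I_i$ and $t\in I_j$ with $i<j$. For $i<l<j$ we have
$\kappa(x_l)<|s-t|$, so $x_l\notin V_m$ and $x_l$ lies in only one $m$-cell.
Since consecutive points share an $m$-cell, all of $x_i,\dots,x_j$ lie in the
same one.

Pass to a subsequence of $(\gamma_n)$ converging at all rational times. By
\eqref{eq:equi}, it converges uniformly, and its limit $\gamma$ is continuous.
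This is a curve from $x$ to $y$. Each $\bfh\circ\gamma_n$ has total variation
less than $L$, and total variation is lower semicontinuous under pointwise
convergence. Hence $\ell_\bfh(\gamma)\le L$.
\end{proof}

\section{Proof of Theorem~\ref{th:2}}

We now work under the hypotheses of Theorem~\ref{th:2}, and write
$\osc=\sup-\inf$. The following facts are basic to the theory; see
\cite[Sections~1.3 and~3.1--3.3]{Ki}.
\begin{itemize}
\item[(P1)] $K\setminus V_n$ is the disjoint union of the relatively closed sets
$K_w\setminus V_n=\psi_w(K\setminus V_0)$, $w\in S^n$.
\item[(P2)] There is a constant $c$ such that $\osc f\le c\,\en{f}(K)^{1/2}$ for
all $f\in\cF$.
\item[(P3)] $\cH$ is a finite-dimensional space containing the constants. If
$u\in\cH$, then $u\circ\psi_w\in\cH$, and $\cE(u,g)=0$ for all $g\in\cF$
vanishing on $V_0$.
\item[(P4)] (Strong maximum principle.) If $u\in\cH$ is nonnegative on $V_0$,
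then on each component of $K\setminus V_0$ it is either strictly positive or
identically zero.\footnote{Here is a proof. The Markov property gives $u\ge0$ on
$K$. Let $0\le\varphi\in\cF$ vanish on $V_0$, and let $k\in\N$. Harmonicity gives
$\cE((ku)\vee\varphi)\ge\cE(ku)$, so $\cE((ku)\wedge\varphi)\le\cE(\varphi)$ by
(E2). By weak compactness and (P2), the pointwise limit $\varphi\one_{\{u>0\}}$
lies in $\cF\subset C(K)$. Thus $\one_{\{u>0\}}$ is continuous off $V_0$.}
\end{itemize}
Inserting the identity $\cE(f)=\sum_{w\in S^n}r_w^{-1}\cE(f\circ\psi_w)$ into
\eqref{eq:em} gives $\en{f}=\sum_{w\in S^n}r_w^{-1}(\psi_w)_*\en{f\circ\psi_w}$.
As there are no atoms, $\en{f\circ\psi_w}(A)=r_w\en{f}(\psi_w(A))$ for Borel
sets $A$. Consequently,
\begin{equation}\label{eq:scale}
 f\text{ is $\bfh$-admissible}\quad\Longrightarrow\quad
 f\circ\psi_w\text{ is $(\bfh\circ\psi_w)$-admissible}.
\end{equation}

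We begin with a comparison principle.

\begin{lem}\label{lem:comp}
Let $f\in\cF$ and $u\in\cH$ satisfy $f\le u$ on $V_0$ and $\en{f}\le\en{u}+\nu$,
where $\nu$ is a finite measure. Then $f\le u+c\,\nu(U)^{1/2}$ on each component
$U$ of $K\setminus V_0$.
\end{lem}

\begin{proof}
By subtracting an arbitrarily small constant from $f$, we may assume that $f<u$
on $V_0$. Then $g=(f-u)^+\one_U$ vanishes near $V_0$, and $g\in\cF$ by (E2). The
function $u+g$ equals $f$ on $\{g>0\}\subset U$ and equals $u$ elsewhere. By
(P3) and (E2),
\[
 \en{u}(K)+\en{g}(K)=\en{u+g}(K)\le\en{u}(K)+\nu(U).
\]
So $\en{g}(K)\le\nu(U)$, and (P2) gives $g\le c\,\nu(U)^{1/2}$.
\end{proof}

An \emph{$n$-crossing} is a curve $\sigma\colon[a,b]\to K$ whose endpoints are
distinct points of $V_n$ and for which $\sigma((a,b))$ misses $V_n$. By (P1), it
lies in some $K_w$ with $w\in S^n$, and $\psi_w^{-1}\circ\sigma$ is a
$0$-crossing. For a $0$-crossing $\sigma$, let $U_\sigma$ be the component of
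$K\setminus V_0$ containing $\sigma((a,b))$.

\begin{lem}\label{lem:cross}
There is a constant $C_1$ such that
$\en{u}(U_\sigma)^{1/2}\le C_1\osc(u\circ\sigma)$ for all $u\in\cH$ and all
$0$-crossings $\sigma$.
\end{lem}

\begin{proof}
Fix $m$ so large that no $m$-cell contains two points of $V_0$. A $0$-crossing
$\sigma$ from $p$ to $q$ must then pass through a point $z\in V_m\cap U_\sigma$.
If $u\in\cH$ vanishes at $p$ and $q$, then $u$ or $-u$ is nonnegative on $V_0$,
because $\#V_0=3$. If also $u(z)=0$, then $u=0$ on $U_\sigma$ by (P4). Hence the
seminorm $u\mapsto\en{u}(U_\sigma)^{1/2}$ on $\cH$ vanishes wherever the
seminorm $u\mapsto\osc_{\{p,q,z\}}u$ does. As $\dim\cH<\infty$, the first is at
most a constant times the second. Only finitely many triples $(p,q,z)$ occur,
and $z$ determines $U_\sigma$, so one constant suffices.
\end{proof}

The two lemmas give the desired inequality up to a constant factor.

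\begin{lem}\label{lem:rough}
Put $C_2=6cC_1\sqrt N$. If $\bfh\in\cH^N$, $f$ is $\bfh$-admissible, and
$\gamma$ is a curve from $x$ to $y$, then
$|f(y)-f(x)|\le C_2\ell_\bfh(\gamma)$.
\end{lem}

\begin{proof}
First let $\gamma$ be a $0$-crossing. The function
$g=\min_{p\in V_0}|f-f(p)|$ vanishes on $V_0$, and
$\en{g}\le\en{f}\le\en{\bfh}$ by (E3). Lemma~\ref{lem:comp} with $u=0$ and
Lemma~\ref{lem:cross} give
\[
 g\le c\,\en{\bfh}(U_\gamma)^{1/2}\le cC_1\sqrt N\,\ell_\bfh(\gamma)
 \quad\text{on }U_\gamma.
\]
So the range of $f\circ\gamma$, which is an interval, is covered by three
intervals of length $2cC_1\sqrt N\,\ell_\bfh(\gamma)$. This proves the claim for
$0$-crossings, and \eqref{eq:scale} extends it to $n$-crossings.

Next let $x,y\in V_n$. By uniform continuity, $\gamma$ passes from one point of
$V_n$ to a different one only finitely many times. These passages are
$n$-crossings on nonoverlapping time intervals, and they lead successively from
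$x$ to $y$. Adding their estimates proves the claim.

Finally, let $x\ne y$ be arbitrary. For large $n$, the curve meets $V_n$, and
its first and last points in $V_n$ are within $\delta_n$ of $x$ and $y$. Apply
the previous case between these points and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $f$ be $\bfh$-admissible and let $\gamma$ be a curve from $x$ to $y$ with
$\ell_\bfh(\gamma)<\infty$. In view of Theorem~\ref{th:1}, we have to show that
$f(y)-f(x)\le\ell_\bfh(\gamma)$.

\smallskip
(Step 1) \emph{Differentiation.}
Reparametrize $\gamma$ by the sum of the elapsed time and the elapsed
$\ell_\bfh$-length. Then $H=\bfh\circ\gamma$ is Lipschitz and
$\ell_\bfh(\gamma|_{[s,t]})=\int_s^t|H'|$. By Lemma~\ref{lem:rough},
$F=f\circ\gamma$ is Lipschitz too, and $|F'|\le C_2|H'|$ almost everywhere. It
is enough to prove $F'\le|H'|$ almost everywhere. We may therefore fix an
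interior time $t$ at which
\[
 \alpha=F'(t)\quad\text{and}\quad\beta=|H'(t)|
\]
exist and are both positive, and prove $\alpha\le\beta$. An orthogonal
transformation of $\R^N$ changes neither $\en{\bfh}$ nor $|H'|$, so we assume
$H'(t)=(\beta,0,\dots,0)$.

\smallskip
(Step 2) \emph{Magnification.}
Since $\alpha>0$, we have $\gamma(s)\ne\gamma(t)$ for $s\ne t$ near $t$. Hence
$t$ is not an accumulation point of $\gamma^{-1}(V_n)$. Since $\delta_n\to0$, it
also follows that this set meets any given intervals $(t-\eta,t)$ and
$(t,t+\eta)$ once $n$ is large. Thus, for large $n$, there are consecutive
points $s_n\le t<t_n$ of $\gamma^{-1}(V_n)$, and $t_n-s_n\to0$. Eventually
$F(s_n)<F(t_n)$, so $\gamma|_{[s_n,t_n]}$ is an $n$-crossing, contained in some
$K_w$ with $w\in S^n$.

Suppressing the dependence on $n$, write $[s_n,t_n]=[s-\tau,s+\tau]$ and define
\[
 \sigma(\theta)=\psi_w^{-1}(\gamma(s+\tau\theta)),\qquad
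 \hat f=\frac{f\circ\psi_w-F(s)}{\tau},\qquad
 \hat\bfh=\frac{\bfh\circ\psi_w-H(s)}{\tau}.
\]
Then $\sigma\colon[-1,1]\to K$ is a $0$-crossing, $\hat\bfh\in\cH^N$, and
$\hat f$ is $\hat\bfh$-admissible by \eqref{eq:scale}. As
$|s+\tau\theta-t|\le2\tau$, differentiability at $t$ gives numbers
$\eps=\eps_n\to0$ such that, for all $\theta\in[-1,1]$,
\begin{equation}\label{eq:flat}
 |\hat f(\sigma(\theta))-\alpha\theta|\le\eps,\qquad
 |\hat\bfh(\sigma(\theta))-(\beta\theta,0,\dots,0)|\le\eps.
\end{equation}
All these properties survive the replacement of
$(\hat f,\hat\bfh,\sigma(\theta))$ by $(-\hat f,-\hat\bfh,\sigma(-\theta))$. So
we may assume that $u:=\hat h_1$ is nonnegative at the unique point $o$ of
$V_0\setminus\{\sigma(-1),\sigma(1)\}$. Put $\nu=\sum_{j\ge2}\en{\hat h_j}$. By
\eqref{eq:flat} and Lemma~\ref{lem:cross},
\[
 \nu(U_\sigma)^{1/2}\le2C_1\sqrt N\,\eps.
\]

\smallskip
(Step 3) \emph{Truncation.}
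Let
\[
 g=\min\{\hat f+\alpha-\beta,\,0\}-2\eps.
\]
By (E3), $\en{g}\le\en{\hat f}\le\en{u}+\nu$. Moreover, $g\le u$ on $V_0$.
Indeed, \eqref{eq:flat} gives $g\le-\beta-\eps\le u$ at $\sigma(-1)$, while
$g\le-2\eps\le u$ at both $\sigma(1)$ and $o$. Lemma~\ref{lem:comp} now yields
\[
 g\le u+2cC_1\sqrt N\,\eps\quad\text{on }U_\sigma.
\]
Evaluate this at $\sigma(-1/2)$, use \eqref{eq:flat}, and let $n\to\infty$. The
result is
\[
 \min\{\alpha/2-\beta,\,0\}\le-\beta/2.
\]
As $\beta>0$, this means $\alpha/2-\beta\le-\beta/2$, that is, $\alpha\le\beta$.
\end{proof}

\begin{remark}
Apart from the value of $C_2$, the hypothesis $\#V_0=3$ enters twice, each time
because a crossing misses only one boundary point: in the proof of
Lemma~\ref{lem:cross}, and in the choice of sign in Step~2. The argument does
not settle the case $\#V_0\ge4$.
\end{remark}

\end{document}
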